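\documentclass[reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Local rigidity and nonrigidity of Ricci solitons]{Local rigidity and
nonrigidity of gradient Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E20; Secondary 53C25, 53C15}
\keywords{Gradient Ricci soliton, constant scalar curvature, rigidity,
radial flatness, almost K\"ahler geometry}

\begin{abstract}
We construct, in every dimension $n\ge5$, incomplete shrinking and expanding
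gradient Ricci solitons with constant scalar curvature that are nowhere
radially flat. Thus the local form of Cao's rigidity conjecture, which holds
for K\"ahler solitons, is false. We determine exactly which lists of Ricci
eigenvalues other than $0$ and $\lambda$ occur. In the opposite direction, we
prove that the Ricci tensor is parallel as soon as the critical set of the
potential is totally geodesic near one point, for either sign of $\lambda$
and without completeness. This characterizes the rigid expanders and extends
the rigidity of complete K\"ahler--Ricci solitons with constant scalar
curvature to almost K\"ahler solitons with invariant Ricci tensor.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M^n,g)$ be a connected Riemannian manifold, $f$ a smooth function and
$\lambda$ a constant. We call $(M^n,g,f,\lambda)$ a gradient Ricci soliton if
\begin{equation}\label{soliton}
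\Ric+\nabla^2f=\lambda g.
\end{equation}
We consider only nonsteady solitons, that is, shrinkers ($\lambda>0$) and
expanders ($\lambda<0$). Completeness is assumed only where it is stated.

A complete soliton is rigid, in the sense of Petersen and Wylie \cite{PW}, if
it is a quotient $N\times_\Gamma\R^q$ of the product of an Einstein manifold
with Einstein constant $\lambda$ and a Euclidean space with potential
$\frac\lambda2|x|^2$. The scalar curvature $R$ is then constant, and
\begin{equation}\label{projection}
\Ric^2=\lambda\Ric
\end{equation}
as endomorphisms. Moreover, the metric is radially flat: planes containing
$\nabla f$ have zero sectional curvature. For complete solitons with constant
$R$, either of these two properties implies rigidity
\cite[Theorem~1.2 and Proposition~1.3(2)]{PW}.

According to a conjecture of Cao, constant scalar curvature alone should make
a complete shrinker rigid. This is known in dimension four, by Cheng and Zhou
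\cite{ChZ}, and in dimension five; see Li, Ou, Qu and Wu \cite{LOQW} and
Hor\'acio \cite{H2}. Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ} proved it when
the minimum set of $f$ is totally geodesic, and Hor\'acio \cite{H2} verified
this condition for $R=2\lambda$ and $R=3\lambda$. For complete solitons of
either sign, Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} showed that
$R/\lambda$ is an integer and that constant Ricci eigenvalues imply rigidity.

The K\"ahler case was settled in all dimensions by Hor\'acio \cite{H1} and,
for shrinkers, by Li, Ou, Wu and Zhou \cite{LOWZ}; see also \cite{HLOWZ}. The
argument of \cite{H1} is local. It derives \eqref{projection} from the
constancy of $R$ by computing $\tr\Ric^3$ and $\tr\Ric^4$, the two traces left
undetermined in \cite[Remark~17]{FG}, and completeness enters only in the
final appeal to \cite{PW}. One may therefore ask whether \eqref{projection}
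holds on every gradient Ricci soliton with constant scalar curvature. This is
the local form of Cao's conjecture, and it would imply the conjecture. It is
satisfied by the obvious incomplete examples, the products of an Einstein
manifold with a Ricci-flat cone. We show that it is false.

\begin{theorem}\label{nonrigid}
Let $\lambda\ne0$ and $n\ge5$. There is a gradient Ricci soliton
$(M^n,g,f,\lambda)$ with constant scalar curvature $R=3\lambda$ on which both
radial flatness and \eqref{projection} fail at every point. If $n\ge7$, there
is such a soliton with $R=k\lambda$ for every real number $k\in[2,n-3]$.
\end{theorem}

For example, on $\{r>0,\ 0<t<\pi/2\}\times\R^3$ the metric
\begin{equation}\label{example}
g=\dd r^2+\dd t^2+(r\cos t\sin t)^{4/3}
\Bigl(\frac{\dd x_1^2}{r^2}+\frac{\dd x_2^2}{\cos^2t}
+\frac{\dd x_3^2}{\sin^2t}\Bigr)
\end{equation}
satisfies \eqref{soliton} with $f=r^2$ and $\lambda=2$. Its Ricci eigenvalues
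are $0,2,\frac83,\frac23,\frac23$. Hence completeness cannot be dropped from
the five-dimensional theorem, even if $\Ric\ge0$. By the second assertion of
Theorem~\ref{nonrigid}, it cannot be dropped from the integrality of
$R/\lambda$ either.

Constant scalar curvature always gives $|\Ric|^2=\lambda R$. Our second result
says that this is the only local restriction on the eigenvalues that violate
\eqref{projection}.

\begin{theorem}\label{spectrum}
Let $\lambda\ne0$, $\ell\ge1$ and $a_1,\ldots,a_\ell\in\R\setminus\{0,\lambda\}$.
These numbers are the Ricci eigenvalues different from $0$ and $\lambda$,
counted with multiplicity, at a point of some gradient Ricci soliton
$(M^n,g,f,\lambda)$ with constant scalar curvature if and only if
\begin{equation}\label{quadric}
\sum_{i=1}^\ell a_i(\lambda-a_i)=0.
\end{equation}
In that case one can take $n=\ell+5$ and all Ricci eigenvalues constant.
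\end{theorem}

The metric \eqref{example} comes from $\R^2\times\mathbb S^3$ by rotating the
vector formed by the logarithms of three warping functions. Transformations of
this kind are classical in general relativity \cite{Bu}, and the powers of $r$
in \eqref{example} are Kasner exponents \cite{Ka}. What we use is that the
rotation preserves \eqref{soliton} and $R$ but changes the Ricci eigenvalues.
For the related quasi-Einstein equation, nonrigid examples with constant
scalar curvature were found by He, Petersen and Wylie \cite{HPW}.

In our examples $f$ has no critical point, whereas on a complete soliton with
constant $R$ it always has one. The critical set is a smooth submanifold
(Lemma~\ref{tube}), and at this set there is a local rigidity theorem.

\begin{theorem}\label{crit}
Let $(M^n,g,f,\lambda)$ be a nonsteady gradient Ricci soliton with constant
scalar curvature. If the critical set of $f$ is totally geodesic near one of
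its points, then $\nabla\Ric=0$ and \eqref{projection} holds on $M$. In
particular, a complete nonsteady gradient Ricci soliton with constant scalar
curvature is rigid if and only if the critical set of $f$ is totally geodesic.
\end{theorem}

For complete shrinkers this is the theorem of \cite{LLOQWZ}, whose proof
integrates over the compact critical set. The expanding case, where that set
need not be compact, and the local statement are new. We follow \cite{LLOQWZ}
in excluding the first nonzero normal Taylor coefficient, and the identity
\eqref{square} below is due to those authors. Their estimate for the scalar
curvature of the normal spheres is replaced here by Yano's formula \cite{Ya}
for divergence-free vector fields, which can be applied on one normal fiber at
a time.

\begin{theorem}\label{almost}
Let $(M^n,g,f,\lambda)$ be a complete nonsteady gradient Ricci soliton with
constant scalar curvature. Then $M$ is rigid if one of the following holds in
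a neighborhood of some critical point of $f$:
\begin{enumerate}
\item[(i)] $g$ is almost K\"ahler, and $\Ric$ is invariant under the almost
complex structure;
\item[(ii)] $\lambda>0$ and $\Ric\le\lambda g$, or $\lambda<0$ and
$\Ric\ge\lambda g$.
\end{enumerate}
\end{theorem}

Part (i) removes integrability from the theorem of \cite{H1}. Part (ii) keeps
only one of the two Ricci bounds in \cite[Proposition~1.3(2)]{PW}.

We do not settle Cao's conjecture for complete shrinkers. The curvature of our
examples blows up at finite distance, so they do not extend to complete
solitons. We also leave open the local question in dimension four.

\section{Nonrigid solitons}

We begin with the consequences of constant scalar curvature that are needed
in both parts of the article. Norms of tensors are full tensor norms, and we
identify symmetric bilinear forms with endomorphisms by means of $g$.

\begin{lemma}\label{identities}
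Let $(M^n,g,f,\lambda)$ be a nonsteady gradient Ricci soliton with constant
scalar curvature. Put
\[
\rho=f/\lambda,\qquad X=\nabla\rho,\qquad H=\nabla^2\rho=g-\Ric/\lambda,
\qquad q=n-R/\lambda.
\]
After adding a constant to $f$, we have
\begin{equation}\label{basic}
|X|^2=2\rho,\qquad HX=X,\qquad \tr H=|H|^2=q,\qquad \dv H=0.
\end{equation}
\end{lemma}

\begin{proof}
Every gradient Ricci soliton satisfies $\nabla R=2\Ric(\nabla f)$ and
$\Delta R-\langle\nabla f,\nabla R\rangle=2\lambda R-2|\Ric|^2$
\cite[Lemma~2.5]{PW}. Hence $\Ric(X)=0$ and $|\Ric|^2=\lambda R$, which give
$HX=X$ and $|H|^2=q$. Next, $\nabla(|X|^2-2\rho)=2HX-2X=0$. The last identity
is the contracted Bianchi identity.
\end{proof}

Let $(B,g_B)$ be a Riemannian manifold and let $\phi\colon B\to\R^m$ be smooth.
We write $\one=(1,\ldots,1)\in\R^m$ and $w=\langle\one,\phi\rangle$, and consider
on $B\times\R^m$ the metric
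\[
g_\phi=g_B+\sum_{i=1}^m e^{2\phi_i}\dd x_i^2.
\]

\begin{lemma}\label{rotation}
Let $f$ be a function on $B$. Then $(g_\phi,f)$ satisfies \eqref{soliton} if and
only if, on $B$,
\begin{align}
\Ric_B+\nabla^2(f-w)-\sum_i\dd\phi_i^2&=\lambda g_B,\label{base}\\
\Delta\phi+\dd\phi(\nabla w)-\dd\phi(\nabla f)&=-\lambda\one.\label{fiber}
\end{align}
In this case the $\partial_{x_i}$ are Ricci eigenvectors, whose eigenvalues are
the entries of $\lambda\one-\dd\phi(\nabla f)$. Moreover, if
$O\in\mathrm O(m)$ fixes $\one$, then $(g_{O\phi},f)$ also satisfies
\eqref{soliton} and has the same scalar curvature as $g_\phi$.
\end{lemma}

\begin{proof}
Put $E_i=e^{-\phi_i}\partial_{x_i}$. By the formulas for multiply warped
products \cite{DU}, the Ricci tensor of $g_\phi$ and the Hessian of $f$ are
block diagonal for the splitting $TB\oplus\R E_1\oplus\cdots\oplus\R E_m$. On
$TB$ they equal $\Ric_B-\nabla^2w-\sum_i\dd\phi_i^2$ and the Hessian of $f$ on
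$B$. On $E_i$ they equal
\[
-\Delta\phi_i-\langle\nabla w,\nabla\phi_i\rangle
\qquad\text{and}\qquad\langle\nabla f,\nabla\phi_i\rangle,
\]
respectively. This proves the first two assertions. Replacing $\phi$ by $O\phi$
changes neither $w$ nor $\sum_i\dd\phi_i^2$, and it multiplies the left side of
\eqref{fiber} by $O$. Finally, the trace of \eqref{soliton} reads
$R=n\lambda-\Delta_Bf-\langle\nabla w,\nabla f\rangle$, which involves $\phi$
only through $w$.
\end{proof}

Lemma~\ref{rotation} cannot change $R/\lambda$. To reach nonintegral values we
solve \eqref{base} and \eqref{fiber} directly.

\begin{lemma}\label{family}
Let $\lambda\ne0$ and $m\ge4$. Suppose that $u\in\R^m$ and $v=\one-u$ are
orthogonal, with $|u|\ge1$ and $|v|\ge1$. Then there is a gradient Ricci
soliton of dimension $m+3$ and constant $\lambda$ whose Ricci eigenvalues at
every point are
\[
0,\ 0,\ \lambda,\ \lambda u_1,\ \ldots,\ \lambda u_m.
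\]
If $u\notin\{0,1\}^m$, it is not radially flat at any point.
\end{lemma}

\begin{proof}
Set $K=|u|^2=\langle u,\one\rangle$ and $L=|v|^2=\langle v,\one\rangle$. Since
$m\ge4$, we can choose $\xi,\eta\in\R^m$ so that $u,v,\xi,\eta$ are pairwise
orthogonal and
\[
|\xi|^2=1-\frac1K,\qquad |\eta|^2=1-\frac1L.
\]
Let $\sigma$ solve $\sigma''+\lambda K\sigma=0$ with $\sigma(0)=0$ and
$\sigma'(0)=1$. Then $\sigma'^2+\lambda K\sigma^2=1$, and $\sigma>0$ on some
interval $(0,t_0)$. On the set $B$ given by $r>0$, $0<s<\pi/L$, $0<t<t_0$, take
\[
g_B=\dd r^2+r^2\dd s^2+\dd t^2,\qquad f=\frac\lambda2r^2,\qquad
\phi=\frac{w_1}Lv+z_1\eta+\frac{w_2}Ku+z_2\xi,
\]
where
\[
w_1=\log(r^L\sin Ls),\quad z_1=\log\tan\frac{Ls}2,\quad
w_2=\log\sigma(t),\quad z_2=\int\frac{\dd t}{\sigma(t)}.
\]
Both $\xi$ and $\eta$ are orthogonal to $\one=u+v$, so $w=w_1+w_2$.

Write $\mathcal D=\Delta+\langle\nabla w,\nabla\cdot\rangle$. The function
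$r^L\sin Ls$ is harmonic, so $\mathcal Dw_1=0$. Since
$\sin(Ls)\,\partial_sz_1=L$ and $\sigma z_2'=1$, we also have
$\mathcal Dz_1=\mathcal Dz_2=0$. Finally,
$\mathcal Dw_2=\sigma''/\sigma=-\lambda K$. Thus $\mathcal D\phi=-\lambda u$.
As $\dd\phi(\nabla f)=\lambda v$, equation \eqref{fiber} holds.

By orthogonality, $\sum_i\dd\phi_i^2=T_1+T_2$, where
\[
T_1=\frac1L\dd w_1^2+\Bigl(1-\frac1L\Bigr)\dd z_1^2,\qquad
T_2=\frac1K\dd w_2^2+\Bigl(1-\frac1K\Bigr)\dd z_2^2.
\]
The tensors $T_1$ and $-\nabla^2w_1$ coincide, because the $rr$, $rs$ and $ss$
components of each are
\[
\frac L{r^2},\qquad\frac{L\cot Ls}r,\qquad\frac{L^2}{\sin^2Ls}-L.
\]
In the $t$ direction,
\[
-\nabla^2w_2-T_2
=\Bigl(\lambda K+\Bigl(1-\frac1K\Bigr)\frac{\sigma'^2-1}{\sigma^2}\Bigr)\dd t^2
=\lambda\,\dd t^2.
\]
Since $g_B$ is flat and $\nabla^2f=\lambda(\dd r^2+r^2\dd s^2)$, this proves
\eqref{base}. The Ricci eigenvalues are now given by \eqref{soliton} and
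Lemma~\ref{rotation}. The plane spanned by $\partial_r$ and $\partial_{x_i}$ has
curvature
\begin{equation}\label{radial}
-\partial_r^2\phi_i-(\partial_r\phi_i)^2=\frac{v_i(1-v_i)}{r^2},
\end{equation}
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonrigid}]
After scaling, we may assume $\lambda=\pm2$. Take $g_B=\dd r^2+\dd t^2$ with
$r>0$, $f=\frac\lambda2r^2$, and
\[
\phi=\begin{cases}
(\log r,\ \log\cos t,\ \log\sin t),\quad 0<t<\pi/2,&\lambda=2,\\
(\log r,\ t,\ t),\quad t\in\R,&\lambda=-2.
\end{cases}
\]
Then $g_\phi$ is locally the rigid soliton $\R^2\times\mathbb S^3$ or
$\R^2\times\mathbb H^3$, and $R=3\lambda$. Let $O$ be a rotation of $\R^3$ about
$\one$ through an angle that is not a multiple of $2\pi/3$. Its first column
$v$ is a unit vector outside $\{0,1\}^3$. By Lemma~\ref{rotation},
$(g_{O\phi},f)$ is a soliton with $R=3\lambda$ and Ricci eigenvalues
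\[
0,\ \lambda,\ \lambda(1-v_1),\ \lambda(1-v_2),\ \lambda(1-v_3).
\]
So \eqref{projection} fails everywhere, and by \eqref{radial} so does radial
flatness. For $\lambda=2$ the angle $\pi$ gives \eqref{example}. The product
with the Gaussian soliton $\R^{n-5}$ has the same properties.

Now let $n\ge7$ and $k\in[2,n-3]$. Put $m=n-3$ and $K=k-1\in[1,m-1]$. The
equations $|u|^2=\langle u,\one\rangle=K$ define a sphere of dimension
$m-2\ge2$ and squared radius $K-K^2/m>0$. Choose $u\notin\{0,1\}^m$ on it. Then
$v=\one-u$ is orthogonal to $u$, and $|v|^2=m-K\ge1$. Lemma~\ref{family} gives
the required soliton, with $R=(K+1)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Condition \eqref{quadric} is the identity $|\Ric|^2=\lambda R$, to which the
eigenvalues $0$ and $\lambda$ do not contribute. So it is necessary. If it
holds, then $\ell\ge2$, and
$u=(a_1/\lambda,\ldots,a_\ell/\lambda,1,0)\in\R^{\ell+2}$ is orthogonal to
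$\one-u$. Each of these two vectors has an entry equal to $1$, so
Lemma~\ref{family} applies.
\end{proof}

\begin{remark}
The five-dimensional expanders are
\[
\dd r^2+\dd t^2+\sum_{i=1}^3r^{2v_i}e^{2(1-v_i)t}\dd x_i^2,\qquad f=-r^2,
\qquad\sum_iv_i=\sum_iv_i^2=1.
\]
The level sets of $f$ are homogeneous, and $\{r\ge1\}$ is a complete manifold
with boundary and bounded curvature. Thus, for expanders, \eqref{projection}
can fail on an entire exterior region.
\end{remark}

\begin{remark}
The local argument of \cite{H1} does not extend to Hermitian metrics. In
Lemma~\ref{family}, let $u$ list each $a_i/\lambda$ twice, followed by three
ones and four zeros. Take $\xi$ proportional to $(2,-1,-1)$ on the ones and
$\eta$ proportional to $(1,1,-1,-1)$ on the zeros. Pair $r$ with $s$, and pair
$t$ with the coordinate of the first of the ones, whose warping function
depends only on $t$. The remaining coordinates form pairs with equal warping
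functions. This makes $M$ a product of Riemann surfaces on which $g$ is
Hermitian, $\Ric$ is invariant under the complex structure, and
$\nabla f=\lambda r\partial_r$ is real holomorphic.
\end{remark}

\section{A local rigidity criterion}

In this section the soliton is nonsteady and has constant scalar curvature,
and we use the notation of Lemma~\ref{identities}. Put $r=\sqrt{2\rho}$. By
\eqref{basic}, the critical set of $f$ is $N=\{r=0\}$. If $q=0$, then $H=0$ and
$X=0$, so $M$ is Einstein and $N=M$. We therefore assume $q>0$. The next lemma
is known for complete solitons \cite{FG,LLOQWZ,Wa}; we include a local proof.

\begin{lemma}\label{tube}
If $M$ is complete, then $N\ne\emptyset$. In general, near each of its points
$N$ is a smooth submanifold of codimension $q$, along which $H$ is the
orthogonal projection onto the normal bundle. In the coordinates
$(y,x)\mapsto\exp_y(\sum_\alpha x_\alpha\nu_\alpha)$ given by a local
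orthonormal normal frame $\nu_1,\ldots,\nu_q$, we have
\begin{equation}\label{fermi}
r=|x|,\qquad X=\sum_\alpha x_\alpha\partial_{x_\alpha},\qquad
\dd v_g=\dd x\,\dd v_N.
\end{equation}
\end{lemma}

\begin{proof}
Outside $N$ we have $|\nabla r|=1$, so the integral curves of $\nabla r$ are
geodesics. Hence $r(\exp_z(-sX_z))=(1-s)r(z)$ for $0\le s\le1$ whenever this
geodesic is defined, and $\pi(z)=\exp_z(-X_z)$ lies in $N$. This proves the
first assertion.

Near $p\in N$, the map $\pi$ is a smooth retraction onto $N$. Its image is
therefore a submanifold, whose tangent space is the image of
$\dd\pi=I-H$. Differentiating $HX=X$ at points of $N$ gives $H^2=H$ there, so
$H$ is the normal projection and has rank $q$. The function $r$ is
$1$-Lipschitz, and $z$ is joined to $\pi(z)$ by a geodesic of length $r(z)$.
Thus $r$ is the distance to $N$ near $p$, which gives the first two identities
in \eqref{fermi}. If $\dd v_g=\theta\,\dd x\,\dd v_N$, then
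$q=\dv X=q+X\log\theta$. Since $\theta=1$ on $N$, we obtain $\theta\equiv1$.
\end{proof}

We work in such coordinates over an open set $U\subset N$. Let
$V_\alpha=\partial_{x_\alpha}$, and let $e_i$ be the horizontal lifts, for the
normal connection, of an orthonormal frame $\bar e_i$ of $U$. Explicitly,
$e_i=\bar e_i-\sum(\omega_i)_{\beta\alpha}x_\alpha V_\beta$, where the
$\omega_i$ are the skew-symmetric connection matrices. Then
\begin{equation}\label{brackets}
[X,e_i]=0,\qquad[X,V_\alpha]=-V_\alpha,\qquad
[e_i,V_\alpha]=\sum_\beta(\omega_i)_{\beta\alpha}V_\beta,
\end{equation}
and the vertical part of $[e_i,e_j]$ is $-F_{ij}x$, where $F$ is the curvature
of the normal connection. By \eqref{fermi}, $\dv V_\alpha=0$.

Let $g_0$ be the metric for which $e_i,V_\alpha$ are orthonormal, and put
$h=g-g_0$. These tensors do not depend on the choice of frames. Since
$g(X,\cdot)=\dd\rho=g_0(X,\cdot)$, we have
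\begin{equation}\label{gauss}
h(X,\cdot)=0.
\end{equation}
We write $O(r^j)$ for a smooth quantity vanishing to order $j$ along $U$.
Differentiation by $e_i$ preserves this order, and
$\partial_\alpha=V_\alpha$ lowers it by at most one.

\begin{lemma}\label{step}
Let $d\ge2$. Suppose that $h=O(r^d)$ and, if $d\ge3$, that $F=0$ on $U$. Then
$h=O(r^{d+1})$ and $F=0$ on $U$.
\end{lemma}

\begin{proof}
Denote by $a_{ij}$, $b_{\alpha\beta}$ and $c_{i\alpha}$ the Taylor terms of
degree $d$ in $x$ of $h(e_i,e_j)$, $h(V_\alpha,V_\beta)$ and $h(e_i,V_\alpha)$,
respectively. By \eqref{gauss}, $\sum_\beta b_{\alpha\beta}x_\beta=0$. Put
\[
G_{\alpha\beta}=g(V_\alpha,V_\beta),\qquad\tau=\tr G-q.
\]

\emph{Step 1: the trace of $G$.}
Let $Q$ be the $g$-orthogonal projection onto the span of the $V_\alpha$, and
let $E=H-Q$. From $H=\frac12\mathcal L_Xg$ and \eqref{brackets},
\begin{equation}\label{Hvertical}
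H(V_\alpha,V_\beta)=G_{\alpha\beta}+\tfrac12XG_{\alpha\beta}.
\end{equation}
Hence $\langle H,Q\rangle=q+\frac12X\log\det G$. As $|H|^2=|Q|^2=q$, we get
\begin{equation}\label{square}
|E|^2=-X\log\det G.
\end{equation}
We have $Q(\cdot,V_\alpha)=g(\cdot,V_\alpha)$ and $Q(e_i,e_j)=O(r^{2d})$. Using
\eqref{brackets} again, we find, modulo $O(r^{d+1})$,
\begin{equation}\label{E}
E(e_i,e_j)=\frac d2a_{ij},\qquad E(V_\alpha,V_\beta)=\frac d2b_{\alpha\beta},
\qquad E(e_i,V_\alpha)=\frac{d-1}2c_{i\alpha}.
\end{equation}
Integrating \eqref{square} along rays gives
$\log\det G=-\frac1{2d}|E|^2+O(r^{2d+1})$. On the other hand,
$\log\det G=\tau-\frac12|b|^2+O(r^{2d+1})$. Therefore
\begin{equation}\label{tau}
\tau=-\frac14P+O(r^{2d+1}),\qquad
P=\frac d2|a|^2+\frac{d-4}2|b|^2+\frac{(d-1)^2}d|c|^2.
\end{equation}

\emph{Step 2: the divergence of $b$.}
Since $\dv H=0$, $\dv V_\alpha=0$ and $QV_\alpha=V_\alpha$,
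\[
\dv(EV_\alpha)=\langle H,\nabla V_\alpha\rangle
=\tfrac12\partial_\alpha\log\det G+\langle E,\nabla V_\alpha\rangle=O(r^d).
\]
By \eqref{E}, the left side is
$\frac d2\sum_\beta\partial_\beta b_{\alpha\beta}+O(r^d)$. Thus
\begin{equation}\label{divb}
\sum_\beta\partial_\beta b_{\alpha\beta}=0.
\end{equation}

\emph{Step 3: Yano's formula on one fiber.}
The vector field $W=\sum_\alpha\nabla_{V_\alpha}V_\alpha$ does not depend on the
normal frame. Because the $V_\alpha$ are divergence free, the Ricci identity
gives
\begin{equation}\label{yano}
\dv W=\sum_\alpha\Ric(V_\alpha,V_\alpha)
+\frac14\sum_\alpha\bigl(|\mathcal L_{V_\alpha}g|^2-|\dd V_\alpha^\flat|^2\bigr).
\end{equation}
By \eqref{Hvertical} and \eqref{tau}, the first sum is
$-\frac\lambda2X\tau=O(r^{2d})$.

Fix $y\in U$ and choose the normal frame so that $\omega_i(y)=0$. On the fiber
over $y$, the components of $\mathcal L_{V_\alpha}g$ are $\partial_\alpha a$,
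$\partial_\alpha b$ and $\partial_\alpha c$, modulo $O(r^d)$. To the same order,
\begin{gather*}
\dd V_\alpha^\flat(V_\beta,V_\gamma)
=\partial_\beta b_{\alpha\gamma}-\partial_\gamma b_{\alpha\beta},\\
\dd V_\alpha^\flat(V_\beta,e_i)=\partial_\beta c_{i\alpha},\qquad
\dd V_\alpha^\flat(e_i,e_j)=(F_{ij}x)_\alpha.
\end{gather*}
By the hypothesis on $F$, all these expressions are homogeneous of degree
$d-1$. Put
\[
T=\sum_{\alpha,\beta,\gamma}\partial_\beta b_{\alpha\gamma}\,
\partial_\gamma b_{\alpha\beta},\qquad |Fx|^2=\sum_{i,j}|F_{ij}x|^2.
\]
The terms containing $c$ cancel in \eqref{yano}, and on this fiber we obtain
\begin{equation}\label{pointwise}
4\dv W=|\partial a|^2-|\partial b|^2+2T-|Fx|^2+O(r^{2d-1}).
\end{equation}

We integrate \eqref{pointwise} with respect to $\dd x$ over the ball
$B_\varepsilon=\{|x|<\varepsilon\}$. Let $S$ be the unit sphere of $\R^q$, put
$\kappa=q+2d-2$, and write $W=\sum W^\beta V_\beta+\sum W^ie_i$. By
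\eqref{Hvertical} and \eqref{tau},
\[
\sum_\beta x_\beta W^\beta=W\rho=q-\sum_\alpha H(V_\alpha,V_\alpha)
=-\tau-\frac12X\tau=\frac{d+1}4P+O(r^{2d+1}).
\]
The divergence theorem then gives
\begin{equation}\label{flux}
4\int_{B_\varepsilon}\sum_\beta\partial_\beta W^\beta\,\dd x
=(d+1)\varepsilon^\kappa\int_SP+O(\varepsilon^{\kappa+1}).
\end{equation}

We claim that the horizontal part of $W$ does not contribute at this order. On
every fiber, Koszul's formula and the skew-symmetry of $\omega_i$ give
\[
g(W,e_i)=\sum_\alpha\partial_\alpha h(V_\alpha,e_i)-\frac12e_i\tau,\qquad
g(W,V_\beta)=\sum_\alpha\partial_\alpha h(V_\alpha,V_\beta)
-\frac12\partial_\beta\tau.
\]
In particular $W=O(r^{d-1})$, and so
\[
W^i=g(W,e_i)-h(W,e_i)=\sum_\alpha\partial_\alpha h(V_\alpha,e_i)+O(r^{2d-1}).
\]
By \eqref{gauss}, the last sum has zero integral over $B_\varepsilon$ in every
fiber. Hence the vector field
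$Z_\varepsilon=\sum_i\bigl(\int_{B_\varepsilon}W^i\dd x\bigr)\bar e_i$ and its
first derivatives are $O(\varepsilon^{\kappa+1})$ near $y$. Each $e_i$ differs
from $\bar e_i$ by an infinitesimal rotation of the fiber, so
\[
\int_{B_\varepsilon}\dv\Bigl(\sum_iW^ie_i\Bigr)\dd x
=\dv_NZ_\varepsilon=O(\varepsilon^{\kappa+1}),
\]
as claimed. Comparing the coefficients of $\varepsilon^\kappa$ in \eqref{flux}
and in the integral of \eqref{pointwise}, we arrive at
\begin{equation}\label{balance}
\kappa(d+1)\int_SP=\int_S\bigl(|\partial a|^2-|\partial b|^2+2T-|Fx|^2\bigr).
\end{equation}

\emph{Step 4: the signs.}
The entries of $a$ are homogeneous polynomials of degree $d$. On $S$ they are
sums of spherical harmonics of degree at most $d$, and therefore
\[
\int_S|\partial a|^2\le\bigl(d^2+d(d+q-2)\bigr)\int_S|a|^2=d\kappa\int_S|a|^2.
\]
This also holds for $q=1$, when there are no angular derivatives. By
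\eqref{divb}, $T$ is the Euclidean divergence of the field with components
$\sum_{\alpha,\gamma}b_{\alpha\gamma}\partial_\gamma b_{\alpha\beta}$.
Differentiating $\sum_\beta b_{\alpha\beta}x_\beta=0$ shows that the inner
product of this field with $x$ is $-|b|^2$. Hence
$\int_ST=-\kappa\int_S|b|^2$. Moreover,
\[
|\partial b|^2+2T=\frac13\sum_{\alpha,\beta,\gamma}
(\partial_\alpha b_{\beta\gamma}+\partial_\beta b_{\gamma\alpha}
+\partial_\gamma b_{\alpha\beta})^2\ge0,
\]
so that $\int_S(-|\partial b|^2+2T)\le4\int_ST=-4\kappa\int_S|b|^2$. Inserting
these estimates and the value of $P$ in \eqref{balance} yields
\[
\int_S\Bigl(\frac{d(d-1)}2|a|^2+\frac{d^2-3d+4}2|b|^2
+\frac{(d+1)(d-1)^2}d|c|^2+\frac1\kappa|Fx|^2\Bigr)\le0.
\]
All four coefficients are positive for $d\ge2$. Thus $a$, $b$, $c$ and $F$
vanish at $y$, which was an arbitrary point of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
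Let $U$ be a totally geodesic neighborhood in $N$ of a point $p$. Along a unit
speed normal geodesic with parameter $s$, the field $e_i$ is a Jacobi field
with initial value $\bar e_i$. Its initial derivative vanishes, because $e_i$
is horizontal and the shape operators of $U$ are zero. The field $sV_\alpha$ is
the Jacobi field with initial value $0$ and initial derivative $\nu_\alpha$. In
a parallel frame we therefore have $e_i=\bar e_i+O(s^2)$ and
$V_\alpha=\nu_\alpha+O(s^2)$. Thus $h=O(r^2)$.

By Lemma~\ref{step} and induction, $F=0$ and $h$ vanishes to infinite order
along $U$. Since $F=0$, the metric $g_0$ is locally the product of $U$ and
$\R^q$, and the $g_0$-Hessian of $\rho=\frac12|x|^2$ is $g_0$-parallel. It
follows that $\nabla\Ric=-\lambda\nabla H$ vanishes to infinite order at $p$. A
Ricci soliton metric, complete or not, is real analytic in normal coordinates
\cite[Corollary~1.3]{Ko}. Hence $\nabla\Ric=0$ on $M$. Equation
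\eqref{projection} holds at $p$ by Lemma~\ref{tube}, so it holds everywhere.

If $M$ is complete, the Ricci eigenvalues now lie in $\{0,\lambda\}$, and $M$
is rigid by \cite[Theorem~1.2 and Proposition~1.3(2)]{PW}. Conversely, the
critical set of a rigid soliton is the zero section of a flat bundle, which is
totally geodesic.
\end{proof}

\section{The almost K\"ahler case}

It remains to check that each hypothesis of Theorem~\ref{almost} forces the
second fundamental form $\II$ of $N$ to vanish. For K\"ahler shrinkers this was
noted in \cite{H2}, by means of the Killing field $J\nabla f$. The argument
below needs no Killing field.

\begin{proof}[Proof of Theorem~\ref{almost}]
We may assume $q>0$, and we work on the part of $N$ where (i) or (ii) holds.
At critical points of $\rho$, the Ricci identity shows that
$\nabla H=\nabla^3\rho$ is totally symmetric. Let $Y$ be tangent and $\nu$
normal to $N$. Differentiating $H(Y,\nu)=0$ along $Y$ and using
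Lemma~\ref{tube}, we obtain
\begin{equation}\label{shape}
(\nabla_\nu H)(Y,Y)=(\nabla_YH)(Y,\nu)=-\langle\II(Y,Y),\nu\rangle.
\end{equation}

Assume (i), and let $J$ be the almost complex structure. Then $H$ commutes
with $J$, so $TN=\ker H$ is $J$-invariant. Differentiate the identity
$H(J\cdot,J\cdot)=H$ in the direction $\nu$ and evaluate on $(Y,Y)$. The terms
containing $\nabla J$ vanish because $HJY=0$. Hence \eqref{shape} gives
\[
\II(JY,JY)=\II(Y,Y).
\]
On the other hand, an almost K\"ahler structure satisfies
$\nabla_{JY}J=-J\nabla_YJ$ \cite{Gr}. For a vector field $Y$ tangent to $N$,
this yields
\[
\nabla_{JY}(JY)+\nabla_YY
=(\nabla_{JY}J)Y+J(\nabla_YJ)Y+J[JY,Y]=J[JY,Y].
\]
The right side is tangent to $N$, so $\II(JY,JY)=-\II(Y,Y)$. Therefore $\II=0$.

Assume (ii), which says that $H\ge0$. Extend $Y$ by parallel transport along
the geodesic with initial velocity $\nu$. The nonnegative function $H(Y,Y)$
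vanishes at the initial point, so its derivative vanishes there. By
\eqref{shape}, again $\II=0$.

In both cases Theorem~\ref{crit} shows that $M$ is rigid.
\end{proof}

\end{document}
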